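\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\newtheorem{mainquestion}[maintheorem]{Question}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cut}{\textsf{cut}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\V}{\textup{V}}
\newcommand{\C}{\textup{C}}
\newcommand{\N}{\textup{N}}
\newcommand{\Z}{\textup{Z}}
\newcommand{\E}{\textup{E}}
\renewcommand{\O}{\operatorname{O}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
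\newcommand{\rad}{\operatorname{rad}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

\title[Sylow subgroups of group bases]{Sylow subgroups of group bases: non-solvable groups, cut groups and the Isomorphism Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By Hertweck's counterexample, the integral group ring $\ZZ G$ does not determine the finite group $G$. Whether it determines the Sylow $p$-subgroups of $G$ is a long-standing problem. The answer is known to be positive when $G/\O_{p'}(G)$ has no components, by the $F^*$-Theorem of Roggenkamp and Scott. We extend this theory to groups with components. For every finite group, we show that $\ZZ G$ determines the isomorphism type of the group induced on the simple factors of a non-abelian chief factor, and that Sylow $p$-subgroups of group bases are rationally conjugate modulo the layer of $G/\O_{p'}(G)$. We deduce that $\ZZ G$ determines the Sylow $p$-subgroups themselves, unless some component of $G/\O_{p'}(G)$ has non-trivial center or has an outer automorphism induced by a $p$-element. In particular, this solves the problem for all \cut\ groups and all rational groups at every prime $p\geqslant 5$. The proofs combine Gruenberg-Kegel graphs, cohomology varieties and Weiss' theorem on permutation lattices.
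\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group and let $\V(\ZZ G)$ be the group of units of augmentation one in $\ZZ G$. A \emph{group basis} of $\ZZ G$ is a subgroup of $\V(\ZZ G)$ which is a $\ZZ$-basis of $\ZZ G$. Up to isomorphism, the group bases are exactly the groups $H$ with $\ZZ H\simeq \ZZ G$. Hertweck showed that they need not be isomorphic to $G$ \cite{Her01}, so one wants to know how much of $G$ is visible in $\ZZ G$. For element orders this leads to the Prime Graph Question, which B\"achle, Kiefer, Maheshwary and del R\'io answered for rational groups and for most \cut\ groups \cite{BKMR}. For the structure at a single prime it leads to the following problem.

\begin{quote}
\textbf{The Sylow Problem for group bases}. If $\ZZ G\simeq \ZZ H$, are the Sylow $p$-subgroups of $G$ and $H$ isomorphic?
\end{quote}

This is the weak Sylow-like theorem of \cite{KM} in the case of group bases. It is also a global counterpart of Scott's question on the defect groups of a block \cite{Sco,MR}.

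The answer is positive when the Sylow subgroups are abelian or Hamiltonian \cite{KS}, and for a few other special isomorphism types (see \cite{KM}). For Sylow subgroups of unrestricted structure, the best result we know of is that of Kimmerle and Roggenkamp \cite{KR} (see \cite[Section~2]{KM}): if $G$ is $p$-constrained, then Sylow $p$-subgroups of group bases are conjugate in $\QQ G$. It rests on the $F^*$-Theorem of Roggenkamp and Scott \cite{Sco,HK,Her16}, which requires a normal $p$-subgroup containing its own centralizer. That requirement fails as soon as $G/\O_{p'}(G)$ has a component, i.e.\ a quasisimple subnormal subgroup.

The purpose of this article is to deal with components. We call $G$ \emph{$p$-plain} if every component $S$ of $\bar G=G/\O_{p'}(G)$ is simple and every $p$-element of $\N_{\bar G}(S)$ induces an inner automorphism on $S$. This condition involves one component at a time. It restricts neither $\O_p(\bar G)$, nor the number of components, nor the group which permutes them. A $p$-constrained group satisfies it vacuously.

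\begin{maintheorem}\label{TSylow}
Let $p$ be a prime and let $G$ be a finite $p$-plain group. If $\ZZ G\simeq\ZZ H$, then $H$ is $p$-plain and the Sylow $p$-subgroups of $G$ and $H$ are isomorphic.
\end{maintheorem}

Recall that $G$ is \cut\ if $\ZZ G$ has only trivial central units, and that rational groups are \cut.

\begin{maincorollary}\label{CCut}
The ring $\ZZ G$ determines the Sylow $p$-subgroups of $G$ up to isomorphism in each of the following cases.
\begin{enumerate}
\item For every non-abelian composition factor $S$ of $G$, the prime $p$ divides neither $|\Out(S)|$ nor the order of the Schur multiplier of $S$.
\item $p\geqslant 5$ and $G$ has no composition factor of Lie type.
\item $p\geqslant 5$ and $G$ is \cut, for instance rational.
\end{enumerate}
\end{maincorollary}

Theorem~\ref{TSylow} is deduced from two results which hold without exceptions. If $H$ is a group basis of $\ZZ G$, then every normal subgroup $N$ of $G$ corresponds to a normal subgroup $N^*$ of $H$, and $H/N^*$ is a group basis of $\ZZ[G/N]$. Factoring out $\O_{p'}(G)$ does not change the Sylow $p$-subgroups. We write $\E(G)$ for the layer of $G$, the product of its components. The theorem of Kimmerle and Roggenkamp is the case $\E(G)=1$ of the next statement.

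\begin{maintheorem}\label{TLayer}
Let $G$ be any finite group with $\O_{p'}(G)=1$ and let $H$ be a group basis of $\ZZ G$. Then $\E(G)^*=\E(H)$, and the Sylow $p$-subgroups of $G/\E(G)$ and $H/\E(H)$ are conjugate by a unit of $\QQ[G/\E(G)]$.
\end{maintheorem}

The central step is an analogue of the $F^*$-Theorem in which the action on a normal $p$-subgroup is replaced by the action on a set of simple groups. Its hypothesis on $p$ always holds for $p=2$.

\begin{maintheorem}\label{TRigid}
Let $H$ be a group basis of $\ZZ G$. Let $N$ be a normal subgroup of $G$ which is a direct product of non-abelian simple groups, each of order divisible by $p$, and let $K$ be the kernel of the action of $G$ on the set of these factors. Then $K^*$ is the kernel of the action of $H$ on the simple factors of $N^*$, and $G/K$ and $H/K^*$ are conjugate by a unit of $\ZZ_p[G/K]$. In particular, $G/K\simeq H/K^*$.
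\end{maintheorem}

Every finite group occurs as $G/K$, including Hertweck's group. So the conclusion does not follow from the equality $\ZZ[G/K]=\ZZ[H/K^*]$. We obtain it from the cohomology of $K$.

Our results do not solve the Sylow Problem completely. What remains is to control how the centers and the outer automorphisms of the components attach the layer to the quotient in Theorem~\ref{TLayer}.

\begin{mainquestion}
Does the Sylow Problem for group bases have a positive answer for the groups which are not $p$-plain?
\end{mainquestion}

Section~\ref{SPre} contains the background and a lifting lemma for permutation modules. In Section~\ref{SGK} we use Gruenberg-Kegel graphs to find the permutation module on the simple factors of a chief factor inside $\ZZ G$. Theorems~\ref{TRigid}, \ref{TLayer} and \ref{TSylow} are proved in Sections~\ref{SRigid}, \ref{SLayer} and \ref{SSylow}, in this order. Applications, among them Corollary~\ref{CCut}, follow in Section~\ref{SApp}. The three theorems depend on the classification of the finite simple groups through \cite{KLST}, \cite{VV} and the solvability of outer automorphism groups of simple groups.

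\section{Notation and Preliminaries}\label{SPre}

\subsection{Basic notation}
Apart from unit groups, all groups are finite. The ring of $p$-adic integers is denoted by $\ZZ_p$ and the Jacobson radical of a ring $\Lambda$ by $\rad\Lambda$. For a subgroup $N$ we put $\widehat N=\sum_{x\in N}x$. The identity counts as a $p$-element. We use the standard properties of components and of the generalized Fitting subgroup $F^*(G)$, in particular $\C_G(F^*(G))\leqslant F^*(G)$; see \cite[Section~31]{Asc}.

\subsection{Group bases}
An isomorphism of integral group rings can be modified so as to preserve augmentations. Hence we always assume that $H$ is a group basis of $\ZZ G$. The following facts are classical; see \cite{Pas} and \cite{RT} for the first two and \cite{KLST} for the third.

\begin{enumerate}
\item[(B1)] The class sums of $H$ are the class sums of $G$. We write $g\sim h$ if $g\in G$ and $h\in H$ have the same class sum. In that case $g^n\sim h^n$ for all $n$, and $h$ has partial augmentation $1$ at the class of $g$ and $0$ at all other classes.
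\item[(B2)] For a union $\mathcal C$ of classes of $G$, let $\mathcal C^*$ be the corresponding subset of $H$. Then $N\mapsto N^*$ is an isomorphism between the lattices of normal subgroups, and $\widehat N=\widehat{N^*}$. Moreover $H/N^*$ is a group basis of $\ZZ[G/N]$, and $g\sim h$ implies $gN\sim hN^*$.
\item[(B3)] Corresponding chief factors of $G$ and $H$ are isomorphic.
\end{enumerate}

\begin{lemma}\label{LCommute}
Let $g\sim h$ and let $\mathcal C$ be a union of classes of $G$ whose elements have order coprime to that of $g$. Then $|\C_G(g)\cap\mathcal C|=|\C_H(h)\cap\mathcal C^*|$.
\end{lemma}

\begin{proof}
Let $\pi$ be the set of primes dividing the order of $g$. Then $|g^G|\,|\C_G(g)\cap\mathcal C|$ is the number of elements of $G$ with $\pi$-part in $g^G$ and $\pi'$-part in $\mathcal C$. By (B1), this number and $|g^G|$ agree with their analogues in $H$.
\end{proof}

We regard the group ring of $G$, and those of its quotients, as $(H\times G)$-modules through $(h,g)\cdot m=hmg^{-1}$. By (B1) and the usual character formula for these double action modules \cite[Section~2]{MR}, the character $\chi$ of $\QQ G$ is
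\begin{equation}\label{EChar}
\chi(h,g)=\begin{cases}|\C_G(g)|&\text{if } g\sim h,\\ 0&\text{otherwise.}\end{cases}
\end{equation}
Two homomorphisms into the unit group are conjugate if and only if their double action modules are isomorphic. In particular, if $T\leqslant H$ and $\varphi\colon T\to G$ is a homomorphism with $\varphi(t)\sim t$ for all $t$, then $\varphi$ is conjugation by a unit of $\QQ G$.

\subsection{Permutation modules}
Let $U$ be a $p$-group. Over $\FF_p$ and over $\ZZ_p$, a transitive permutation module for $U$ is indecomposable and determines its point stabilizers up to conjugacy. Hence direct summands of permutation modules are permutation modules, and a permutation module determines the underlying $U$-set.

For an arbitrary group, a \emph{$p$-permutation module} is a module whose restriction to a Sylow $p$-subgroup is a permutation module. Such a module over $\FF_p$ lifts to a $p$-permutation lattice over $\ZZ_p$. The lift is unique up to isomorphism, and all endomorphisms lift as well \cite{Bro}.

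\begin{theorem}[Weiss \cite{Wei}]\label{TWeiss}
Let $U$ be a $p$-group, $Q$ a normal subgroup of $U$ and $M$ a $\ZZ_pU$-lattice. If $M$ is free over $\ZZ_pQ$ and the fixed lattice $M^Q$ is a permutation lattice for $U/Q$, then $M$ is a permutation lattice for $U$.
\end{theorem}

The next lemma is in the spirit of the results on generalized permutation lattices in \cite{Wei}. We give a direct proof.

\begin{lemma}\label{LTrace}
Let $C=\langle x\rangle$ be a cyclic $p$-group and $M$ a $\ZZ_pC$-lattice. Suppose that $\bar M=M/pM$ has a basis permuted by $C$, with $f$ fixed elements. Then the trace of $x$ on $M$ is at most $f$.
\end{lemma}

\begin{proof}
We use induction on $|C|$ and may assume $C\neq 1$. Let $D$ be the subgroup of order $p$. As a $\ZZ_pD$-lattice, $M\simeq\ZZ_p^a\oplus\ZZ_p[\zeta_p]^b\oplus(\ZZ_pD)^c$ \cite[Section~34]{CR}. If $C=D$, the trace is $a-b\leqslant a\leqslant f$.

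Let $C\neq D$. The characteristic polynomial of $x$ on $M/M^D$ is a power of the $|C|$-th cyclotomic polynomial, so $x$ has trace $0$ there. It therefore suffices to show that $W=M^D/pM^D$ is a permutation module for $C/D$ with at most $f$ trivial summands.

We have $\widehat D\bar M\subseteq W\subseteq \bar M^D$. From the permutation basis we see that $\widehat D\bar M$ is free over $\FF_p[C/D]$, and that $B=\bar M^D/\widehat D\bar M$ is a permutation module with $f$ trivial summands. If $p$ is odd, then $b=0$, because $D$ has no Jordan block of size $p-1$ on $\bar M$. Thus $W/\widehat D\bar M=B$. If $p=2$, then $W/\widehat D\bar M$ has a $C$-invariant complement in $B$, namely the image of $\{m\in M:\widehat Dm=0\}$. Free $\FF_p[C/D]$-modules are injective. So in both cases $W$ is the direct sum of a free module and a summand of $B$, as required.
\end{proof}

\begin{lemma}\label{LLift}
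Let $T$ and $P$ be Sylow $p$-subgroups of $H$ and $G$. If $\FF_pG$ is a permutation module for $T\times P$, then $\ZZ_pG$ is a permutation lattice for $T\times P$.
\end{lemma}

\begin{proof}
View $M=\ZZ_pG$ as a lattice for $T\times G$, with character $\chi$. Let $M_0$ be the $p$-permutation lattice lifting $\bar M=\FF_pG$, with character $\chi_0$. Over any coefficient ring, the $(T\times G)$-endomorphisms of the group ring are the left multiplications by elements centralizing $T$. These have as a basis the sums of the $T$-conjugacy classes in $H$. Hence
\[\langle\chi,\chi\rangle=\dim\End(\bar M)=\langle\chi_0,\chi_0\rangle .\]
By \eqref{EChar}, $\chi$ is non-negative and vanishes outside the $p$-elements. On $p$-elements, $\chi\leqslant\chi_0$ by Lemma~\ref{LTrace}. So $\langle\chi,\chi_0\rangle\geqslant\langle\chi,\chi\rangle$, whence $\langle\chi-\chi_0,\chi-\chi_0\rangle\leqslant 0$ and $\chi=\chi_0$.

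The injective map $\Hom(M_0,M)/p\Hom(M_0,M)\to\End(\bar M)$ is now bijective, by comparing dimensions. A lift of the identity is an isomorphism $M_0\to M$.
\end{proof}

\section{GK-graphs and the simple factors of a chief factor}\label{SGK}

Throughout this section $N=S_1\times\dots\times S_n$ is a minimal normal subgroup of $G$, with all $S_i$ isomorphic to a non-abelian simple group $S$. By (B3), $N^*\simeq S^n$. Let $\Omega$ and $\Omega^*$ be the sets of simple factors of $N$ and $N^*$. The \emph{weight} $\wt(x)$ of an element of $N$ or $N^*$ is the number of its non-trivial coordinates.

The Gruenberg-Kegel graph, or GK-graph, of a non-abelian simple group is never complete \cite{VV}. That is, $|S|$ has two distinct prime divisors $r$ and $s$ such that $S$ has no element of order $rs$. This allows us to recognize weights in $\ZZ G$.

\begin{proposition}\label{PWeight}
\begin{enumerate}
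\item The elements of weight one in $N$ correspond to the elements of weight one in $N^*$.
\item If $p$ divides $|S|$, then $\FF_p\Omega\simeq\FF_p\Omega^*$ as modules over $\FF_pG=\FF_pH$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose $r$ and $s$ as above, and let $m>1$ be the number of $s$-elements of $S$. An $r$-element $x\in N$ commutes with exactly $m^{n-\wt(x)}$ of the $s$-elements of $N$, and likewise in $N^*$. By Lemma~\ref{LCommute}, corresponding $r$-elements have equal weights. Let $\rho_i$ be the sum of the non-trivial $r$-elements of $S_i$, and let $c$ be their number. Then the central element
\[\sum_{x\in N\ r\text{-element}}z^{\wt(x)}x=\prod_{i=1}^n(1+z\rho_i)\]
of the polynomial ring $\ZZ G[z]$ is the same whether it is formed with $N$ or with $N^*$.

Consider a simple $\CC G$-module lying over the character $\theta_1\times\dots\times\theta_n$ of $N$, and define its weight as the number of non-trivial $\theta_i$. The displayed element acts on it as the polynomial $\prod_i\bigl(1+z\theta_i(\rho_i)/\theta_i(1)\bigr)$. As $S$ is simple, $\theta_i(\rho_i)/\theta_i(1)=c$ if and only if $\theta_i=1$. Counting the factors equal to $1+cz$ shows that the module has the same weight with respect to $N$ and to $N^*$.

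(1) The element $\sum_i\widehat{S_i}$ acts on a simple module of weight $w$ as the scalar $(n-w)|S|$. So it coincides with its analogue for $N^*$. It equals $n$ plus the sum of the elements of weight one, and (1) follows.

(2) Let $e$ be the central idempotent of $\CC G$ belonging to the simple modules of weight at most one. The ideals $\mathfrak a=\ZZ G\cap e\CC G$ and $\widehat N\ZZ G$ are the same for $G$ and $H$. Hence so is the left module
\[M=(\mathfrak a/\widehat N\ZZ G)\otimes_{\ZZ G}\FF_p,\]
where $\FF_p$ is the trivial module. It is enough to show that $M\simeq\FF_p\Omega$.

Put $N_i=\prod_{j\neq i}S_j$, so that $e\CC N=\sum_i\widehat{N_i}\CC N$. Write $\ZZ N=\bigotimes_i\ZZ S_i$, and choose for each $i$ a complement to $\ZZ\widehat{S_i}$ in the abelian group $\ZZ S_i$. Expanding the tensor product shows that $\sum_i\widehat{N_i}\ZZ N$ is a direct summand of the abelian group $\ZZ N$, and that this sum is direct modulo $\ZZ\widehat N$. Multiplying by a transversal of $N$ in $G$, we obtain a decomposition of right modules
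\[\mathfrak a/\widehat N\ZZ G=\bigoplus_i\ \widehat{N_i}\ZZ G/\widehat N\ZZ G .\]
Each $\widehat{N_i}\ZZ G$ is a transitive permutation module. So $\widehat{N_i}\ZZ G\otimes_{\ZZ G}\FF_p$ has basis $b_i=\widehat{N_i}\otimes1$, and $\widehat N\otimes 1=|S|b_i=0$. Thus $b_1,\dots,b_n$ is a basis of $M$. If $gS_ig^{-1}=S_j$, then $g\widehat{N_i}=\widehat{N_j}g$ and so $gb_i=b_j$.
\end{proof}

\section{Rigidity of the action on the simple factors}\label{SRigid}

This section is devoted to Theorem~\ref{TRigid}. We first show that certain graded skew group algebras determine their group. We then find such an algebra among the $\Ext$-algebras of $G$.

\subsection{Graded skew group algebras}
Let $k$ be an algebraically closed field of characteristic $p$. If a group $X$ acts on a commutative ring $R$, the \emph{inertia group} of a prime ideal $\fp$ is
\[X_\fp=\{x\in X: x(r)-r\in\fp\text{ for all }r\in R\}.\]

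\begin{proposition}\label{PSkew}
Let $A=\bigoplus_{n\geqslant0}A_n$ be a graded $k$-algebra with two decompositions $A=R\rtimes X=R'\rtimes Y$ as a skew group algebra. Here $R$ and $R'$ are finitely generated commutative graded subalgebras with $R_0=R'_0=k$, and $X$ and $Y$ are finite groups with $A_0=kX=kY$ which define the same augmentation of $A_0$. Suppose that $R$ has homogeneous prime ideals $\fq\subseteq\fq_0$ such that
\begin{enumerate}
\item[(a)] $\fq_0$ is $X$-invariant and $X_{\fq_0}=1$;
\item[(b)] $X_\fp$ is a $p'$-group for every prime $\fp\supseteq\fq$ with $\dim R/\fp=\dim R/\fq-1$.
\end{enumerate}
Then $Y=u^{-1}Xu$ for some unit $u$ of $A_0$.
\end{proposition}

The two decompositions give two bases of a generic simple $A$-module. We show that the change of basis has degree zero and has no poles, so that it is constant.

\begin{proof}
\textbf{Step 1: simple modules.}
The $A$-module $\mathcal V=A\otimes_{A_0}k$ equals both $R\otimes1$ and $R'\otimes 1$. This gives a degree preserving bijection $R\to R'$, $r\mapsto r'$, defined by $r\otimes1=r'\otimes1$. The ring $C=\End_A(\mathcal V)$ consists of the multiplications by elements of $R^X$, and equally of those by elements of $R'^{\,Y}$. We identify $C$ with both rings of invariants. Then $R$ and $R'$ are finite over $C$, and $r\mapsto r'$ is $C$-linear.

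Let $v\colon R\to F$ be a $k$-algebra homomorphism to a field. We make $FX$ an $A$-module by letting $X$ act by left multiplication and putting $r\cdot x=v(x^{-1}(r))x$. Then
\[\iota_v\colon F\otimes_C\mathcal V\to FX,\qquad r\mapsto\sum_{x\in X}v(x^{-1}(r))\,x\quad(r\in R)\]
is $F\otimes_kA$-linear. The submodules of $F\otimes_C\mathcal V$ are the $X$-invariant ideals of $F\otimes_CR$. Every homomorphism from $R$ to an extension field of $F$ which agrees with $v$ on $C$ has the form $v\circ x$ with $x\in X$ \cite[V, \S2.2]{Bou}. Hence $X$ permutes the maximal ideals of $F\otimes_CR$ transitively, and their intersection $\ker\iota_v$ is the unique maximal submodule. Its codimension is $[X:X_{\ker v}]$.

The same applies to $R'$ and $Y$. So if $v'\colon R'\to F$ agrees with $v$ on $C$, then
\begin{equation}\label{EInertia}
\ker\iota_v=\ker\iota_{v'}\qquad\text{and}\qquad|X_{\ker v}|=|Y_{\ker v'}|.
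\end{equation}

\textbf{Step 2: the change of basis.}
The graded ring $(R/\fq)\otimes_CR'$ is finite over $R/\fq$ and has a prime ideal lying over zero. This prime is minimal, hence homogeneous. Let $B$ be the normalization of the corresponding quotient and $F$ its field of fractions. Then $B$ is a graded normal domain, finite over $R/\fq$ \cite[V, \S1.8 and \S3.2]{Bou}. Its part of degree zero is a finite-dimensional domain over $k$, so it equals $k$. We have graded homomorphisms $v\colon R\to B$ and $v'\colon R'\to B$ which agree on $C$, with $\ker v=\fq$.

By (a), $X_\fq=1$. So by \eqref{EInertia} the maps $\iota_v$ and $\iota_{v'}$ are surjective with the same kernel. We obtain an isomorphism of $F\otimes_k A$-modules $w\colon FX\to FY$ with
\begin{equation}\label{EW}
w(\iota_v(r))=\iota_{v'}(r')\qquad(r\in R).
\end{equation}
Choose homogeneous elements $r_j\in R$ such that the $\iota_v(r_j)$ form a basis of $FX$. The coordinates of $\iota_v(r_j)$ and of $\iota_{v'}(r_j')$ are homogeneous of degree $\deg r_j$. By Cramer's rule, each matrix entry of $w$ with respect to the bases $X$ and $Y$ is a quotient of homogeneous elements of $B$ of equal degree.

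\textbf{Step 3: the entries of $w$ lie in $k$.}
Let $\OO$ be the localization of $B$ at a prime of height one. It is a discrete valuation ring, with uniformizer $\pi$ and residue field $\kappa$, say. Let $\fp$ and $\fp'$ be the kernels of $R\to\kappa$ and $R'\to\kappa$. By (b) and \eqref{EInertia}, both $X_\fp$ and $Y_{\fp'}$ are $p'$-groups.

Let $\Lambda_0$ be the image of $\OO\otimes_kA$ in $\End_F(FX)$, and let $\Lambda_{n+1}$ be the ring generated by $\Lambda_n$ and $\pi^{-1}\rad\Lambda_n$. (This is a variant of N\'eron's dilatation.) We claim that $\Lambda_n=\End_\OO(\OO X)$ for large $n$.

Identify the ring of functions $\OO^X$ with the diagonal matrices. We have $\Lambda_0=D_0\rtimes X$, where $D_0\subseteq\OO^X$ is the image of $\OO\otimes_kR$. It has rank $|X|$ because $\iota_v$ is surjective. Suppose that $\Lambda_n=D_n\rtimes X$ for an $X$-invariant ring $D_n$ with $D_0\subseteq D_n\subseteq\OO^X$. Then $\rad D_n=D_n\cap\pi\OO^X$, and $D_n/\rad D_n$ is an $X$-invariant subalgebra of $\kappa^X$. It is therefore the algebra of functions on $X/I$ for a subgroup $I$, and $I\leqslant X_\fp$ since $D_0\subseteq D_n$. Thus $(D_n/\rad D_n)\rtimes X$ is a full matrix ring over $\kappa I$, which is semisimple by Maschke's Theorem. A power of the ideal $(\rad D_n)\Lambda_n$ lies in $\pi\Lambda_n$, so this ideal is $\rad\Lambda_n$. Consequently
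\[\Lambda_{n+1}=D_{n+1}\rtimes X,\qquad\text{where }D_{n+1}=D_n[\pi^{-1}\rad D_n]\subseteq\OO^X.\]
The ascending chain $(D_n)$ becomes stationary, and then $\rad D_n=\pi D_n$. So the algebra $D_n/\pi D_n$, of dimension $|X|$, embeds in $\kappa^X$. By Nakayama's Lemma $D_n=\OO^X$, which proves the claim.

The same argument applies to $FY$, and $w$ transports one chain of orders to the other. Hence $w\End_\OO(\OO X)w^{-1}=\End_\OO(\OO Y)$, so $w(\OO X)=\pi^c\OO Y$ for some integer $c$. Taking $r=1$ in \eqref{EW} gives $w(\widehat X)=\widehat Y$, so $c=0$. As $B$ is the intersection of the rings $\OO$, the entries of $w$ lie in $B$. They have degree zero by Step~2, so they lie in $k$.

Thus $w$ restricts to an automorphism of the left $A_0$-module $kX=A_0=kY$. It is right multiplication by a unit $u$ of $A_0$.

\textbf{Step 4: conclusion.}
Reduce modulo a prime of $B$ lying over $\fq_0/\fq$, and let $F_0$ be the field of fractions of the quotient. We obtain homomorphisms $v_0\colon R\to F_0$ and $v_0'\colon R'\to F_0$ which agree on $C$, with $\ker v_0=\fq_0$. They satisfy \eqref{EW} with the same $w$. Since $w$ and $w^{-1}$ have entries in $k$, this implies $v_0(R)=v'_0(R')$.

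Let $x\in X$. By (a), the ring $v_0(R)$ has a $k$-automorphism $\delta$ with $\delta\circ v_0=v_0\circ x$. The homomorphisms $\delta\circ v'_0$ and $v_0'$ agree on $C$, so $\delta\circ v_0'=v_0'\circ y$ for some $y\in Y$. Applying $\delta$ to the coefficients gives
\[\delta(\iota_{v_0}(r))=\iota_{v_0}(r)\,x\qquad\text{and}\qquad\delta(\iota_{v'_0}(r'))=\iota_{v'_0}(r')\,y .\]
Now $w$ commutes with $\delta$, and the $\iota_{v_0}(r)$ span $F_0X$ because $X_{\fq_0}=1$. Hence $w(mx)=w(m)y$ for all $m\in F_0X$. For $m=1$ this reads $xu=uy$. Thus $u^{-1}Xu\subseteq Y$, and equality holds as $|X|=|Y|$.
\end{proof}

\subsection{Cohomology varieties}
Let $k$ be the algebraic closure of $\FF_p$. For a group $L$, the even cohomology ring $H^{\rm ev}(L,k)$ is commutative and finitely generated. Let $V_L$ be its maximal spectrum. We use the following facts \cite{Qui}, \cite[Chapters~4 and~5]{Ben}.
\begin{itemize}
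\item Inner automorphisms act trivially on $V_L$, and $V_{L_1\times L_2}$ is naturally homeomorphic to the product variety $V_{L_1}\times V_{L_2}$.
\item If $L$ is an elementary abelian $p$-group of rank $d$, then $V_L$ is irreducible of dimension $d$.
\item For $L_1\leqslant L$, restriction induces a finite map $V_{L_1}\to V_L$. If $L_1$ is normal, its non-empty fibers are the $L$-orbits. (Distinct orbits are separated by Evens norms.)
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{TRigid}]
Let $\Omega=\{S_1,\dots,S_n\}$ and $\Omega^*$ be the sets of simple factors of $N$ and $N^*$. Proposition~\ref{PWeight}, applied to each minimal normal subgroup of $G$ inside $N$, gives $\FF_p\Omega\simeq\FF_p\Omega^*$. A normal subgroup $L$ acts trivially on a module if and only if the module is one for $\ZZ[G/L]=\ZZ[H/L^*]$. So $K^*$ is the kernel of $H$ on $\Omega^*$.

Put $X=G/K$ and $Y=H/K^*$. Regard $kX=kY$ as a right module over $kG=kH$ and let
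\[A=\bigoplus_{j\geqslant0}\Ext^{2j}_{kG}(kX,kX)=H^{\rm ev}(G,\End_k(kX)).\]
We have $\End_k(kX)=k^X\rtimes X$, where $X$ acts on $kX$ by left multiplication and so is fixed by $G$. By Shapiro's Lemma, $H^{\rm ev}(G,k^X)$ is the ring $R=H^{\rm ev}(K,k)$. Hence $A=R\rtimes X$, with the action of $X$ induced by conjugation on $K$. In the same way $A=R'\rtimes Y$ with $R'=H^{\rm ev}(K^*,k)$, and the equality $A_0=kX=kY$ is the given one.

For each $i$, let $Z_i$ be the largest elementary abelian subgroup of the center of a Sylow $p$-subgroup of $S_i$. It is non-trivial. Choose an elementary abelian subgroup $E_i$ with $Z_i\leqslant E_i\leqslant S_i$, of rank at least two if $p=2$. This is possible because, by the theorems of Burnside and Brauer--Suzuki, a Sylow $2$-subgroup of $S_i$ is neither cyclic nor generalized quaternion. Let $W_i^0\subseteq W_i$ be the images of $V_{Z_i}$ and $V_{E_i}$ in $V_{S_i}$. Then
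\[W^0=\prod_iW_i^0\ \subseteq\ W=\prod_iW_i\]
are irreducible closed cones in $V_N$. Let $\fq_0\supseteq\fq$ be the homogeneous primes of $R$ defining their images in $V_K$. By Sylow's Theorem $W_i^0$ does not depend on the chosen Sylow subgroup. So $W^0$ is $G$-invariant and $\fq_0$ is $X$-invariant.

Let $W'\subseteq W$ be closed and irreducible, and suppose that $x\in X$ fixes the image of $W'$ in $V_K$ pointwise. Then each point of $W'$ is fixed by some element of the coset $x$. By irreducibility, a single element $g$ of this coset fixes all of $W'$. If $g$ moves $S_i$ to $S_j$, then the $j$-th coordinate of a point of $W'$ is determined by its $i$-th coordinate.

For $W'=W^0$ this forces $x=1$, which proves (a). If $x$ has order $p$, then it has a $p$-cycle on $\Omega$, and therefore
\[\dim W-\dim W'\geqslant(p-1)\min_i\dim W_i\geqslant2 .\]
Every prime $\fp\supseteq\fq$ defines the image of some $W'$ with $\dim W'=\dim R/\fp$, so (b) holds too.

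By Proposition~\ref{PSkew}, there is an isomorphism $\xi\colon Y\to X$ induced by conjugation in $kX$. So the $(Y\times X)$-module $kX$ is isomorphic to the permutation module on $X$ in which $(y,x)$ sends $x_1$ to $\xi(y)x_1x^{-1}$. By the Noether--Deuring Theorem, the same holds over $\FF_p$. By Lemma~\ref{LLift}, $\ZZ_pX$ is a $p$-permutation lattice for $Y\times X$. By uniqueness of lifts, the isomorphism holds over $\ZZ_p$ as well. This means that $\xi$ is conjugation by a unit of $\ZZ_pX$.
\end{proof}

\section{Sylow subgroups modulo the layer}\label{SLayer}

We now pass from $G/K$ to $G/\E(G)$ and prove Theorem~\ref{TLayer}. The next proposition is a relative version of the $F^*$-Theorem at the level of Sylow subgroups. Applying Weiss' theorem to the double action of a normal $p$-subgroup is an idea taken from the proof of that theorem; see \cite{HK,Her16}.

\begin{proposition}\label{PRelative}
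Let $T$ and $P$ be Sylow $p$-subgroups of $H$ and $G$. Let $Q\leqslant L$ be normal subgroups of $G$ such that $Q$ is a $p$-group and $\C_L(Q)\leqslant Q$. If $\FF_p[G/L]$ is a permutation module for $T\times P$, then $\ZZ_pG$ is a permutation lattice for $T\times P$.
\end{proposition}

\begin{proof}
The lattice $M=\ZZ_pG$ is free over $1\times Q$, and $Q^*$ acts trivially on $M^{1\times Q}=M\widehat Q=\widehat{Q^*}M$. By Theorem~\ref{TWeiss}, $M$ has a basis $\mathcal B$ permuted by $Q^*\times Q$. Both $Q$ and $Q^*$ act freely on $\mathcal B$, since $M$ is free over each of them. Moreover $Q^*$ stabilizes every $Q$-orbit, as it fixes the orbit sums. Hence each $b\in\mathcal B$ determines an isomorphism $\varphi_b\colon Q^*\to Q$ by $tb=b\varphi_b(t)$. Replacing $b$ by $bq$ with $q\in Q$ composes $\varphi_b$ with conjugation by $q$.

Let $\mathcal I$ be the set of isomorphisms $Q^*\to Q$ modulo inner automorphisms of $Q$. For $\alpha\in\mathcal I$, let $V_\alpha\subseteq\FF_p[G/Q]$ be spanned by the images of those $b\in\mathcal B$ with $\varphi_b\in\alpha$. Representatives of the $Q$-orbits on $\mathcal B$ map to a basis of $\FF_p[G/Q]$, so
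\[\FF_p[G/Q]=\bigoplus_{\alpha\in\mathcal I}V_\alpha .\]
For $\varphi\in\alpha$, put $M_\varphi=\{m\in M:tm=m\varphi(t)\text{ for all }t\in Q^*\}$. This lattice is spanned by the orbit sums of the graph of $\varphi$ on $\mathcal B$. Each such orbit lies in one $Q$-orbit, so its sum maps to zero in $\FF_p[G/Q]$ unless it consists of a single $b$, which happens precisely when $\varphi_b=\varphi$. Therefore $V_\alpha$ is the image of $M_\varphi$. For $h\in H$ and $g\in G$ we have $hM_\varphi g^{-1}=M_\psi$, where $\psi(t)=g\varphi(h^{-1}th)g^{-1}$. Thus $H\times G$ permutes the spaces $V_\alpha$ according to its natural action on $\mathcal I$.

As $\C_L(Q)\leqslant Q$, the group $L/Q$ acts freely on $\mathcal I$. The module $\FF_p[G/L]$ is the module of coinvariants of $\FF_p[G/Q]$ under $1\times L$. So it is a direct sum indexed by the $L$-orbits on $\mathcal I$, and $V_\alpha$ maps isomorphically onto the summand belonging to the orbit of $\alpha$. These summands are permuted by $U=T\times P$. Hence, for the stabilizer $U_\alpha$, the module $V_\alpha$ is isomorphic to a direct summand of $\FF_p[G/L]$, and so it is a permutation module.

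It follows that $\FF_p[G/Q]$ is a permutation module for $U$, being a direct sum of modules induced from the $V_\alpha$. By Lemma~\ref{LLift}, applied to $G/Q$, the lattice $M^{1\times Q}\simeq\ZZ_p[G/Q]$ is a permutation lattice. Now apply Theorem~\ref{TWeiss} to the normal subgroup $1\times Q$ of $U$.
\end{proof}

Suppose that $\O_{p'}(G)=1$. Let $\Omega_1,\dots,\Omega_l$ be the orbits of $G$ on its components. They correspond to the minimal normal subgroups of $G/\Z(\E(G))$ inside $\E(G)/\Z(\E(G))$. Let $\Omega_j^*$ be the set of simple factors of the chief factor of $H$ corresponding to the $j$-th of these. By the remark following \eqref{EChar}, the next statement contains Theorem~\ref{TLayer}.

\begin{theorem}\label{TPrecise}
Let $\O_{p'}(G)=1$. Then $\E(G)^*=\E(H)$. If $T$ and $P$ are Sylow $p$-subgroups of $H/\E(H)$ and $G/\E(G)$, then there is an isomorphism $\varphi\colon T\to P$ such that
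\begin{enumerate}
\item $\varphi(t)\sim t$ for all $t\in T$;
\item for every $j$, the $T$-set $\Omega_j^*$ is isomorphic to $\Omega_j$, on which $T$ acts through $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Put $E=\E(G)$ and $Z=\Z(E)$. Since $\O_{p'}(G)=1$, the group $Z$ is a $p$-group and every simple factor of $E/Z$ has order divisible by $p$.

By (B2) and (B3), $E^*/Z^*$ is a direct product of non-abelian simple groups. Moreover $E^*$ is perfect, because no chief factor $E^*/M^*$ is abelian. So $E^*$ is generated by its $p'$-elements, and these centralize $Z^*$ by Lemma~\ref{LCommute}. Hence $E^*\leqslant\E(H)$. As $\O_{p'}(H)=1$, equality follows by symmetry.

Let $K$ be the kernel of the action of $G$ on its components. Define $J$ by $J/E=\O_{p'}(K/E)$, and put
\[\Gamma=G/J,\qquad L=K/J,\qquad Q=\O_p(L).\]
We claim that $\C_L(Q)\leqslant Q$. Let $C=\C_G(E)$. The group $K/EC$ embeds in the product of the outer automorphism groups of the components, so it is solvable. Hence $\E(L)\leqslant CJ/J$. The group $C\cap J$ has $Z$ as a central Sylow $p$-subgroup, so $C\cap J=Z\times\O_{p'}(C\cap J)=Z$. Thus $CJ/J\simeq C/Z$. This group has no components, since $Z$ is central in $C$ and $C$ has none. Therefore $\E(L)=1$. Also $\O_{p'}(L)=1$, so $F^*(L)=Q$ and the claim follows.

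Since $J/E$ is a $p'$-group, we may identify $T$ and $P$ with their images in $H/J^*$ and $\Gamma$. Put $X=G/K=\Gamma/L$. By Theorem~\ref{TRigid}, applied to $G/Z$, the module $\FF_pX$ is a permutation module for $T\times P$. By Proposition~\ref{PRelative}, $\ZZ_p\Gamma$ has a basis $\mathcal B$ permuted by $T\times P$. Each of $T$ and $P$ acts freely on it.

All orbits on $\mathcal B$ have $p$-power length at least $|P|$, and the augmentation is constant on each orbit. The element $\widehat\Gamma$ is a linear combination of orbit sums, and its augmentation $|\Gamma|$ is not divisible by $p|P|$. So some $b\in\mathcal B$ has augmentation in $\ZZ_p^\times$ and lies in an orbit of length $|P|$. Then
\[tb=b\varphi(t)\qquad(t\in T)\]
defines an injective homomorphism $\varphi\colon T\to P$. It is bijective since $|T|=|P|$.

The element $(t,\varphi(t))$ fixes $b$, so it has non-zero trace on $\ZZ_p\Gamma$. By \eqref{EChar}, $\varphi(t)\sim t$ in $\ZZ\Gamma$. Two $p$-elements which are conjugate modulo a normal $p'$-subgroup are conjugate. Hence $\varphi(t)\sim t$ holds in $\ZZ[G/E]$ too, proving (1).

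Let bars denote images in $\FF_pX$. By Theorem~\ref{TRigid}, there are a homomorphism $\xi\colon T\to X$ and a unit $u$ with $\bar t=u^{-1}\xi(t)u$ for all $t$. The element $u\bar b$ has non-zero augmentation, and it is fixed by the action $m\mapsto\xi(t)\,m\,\overline{\varphi(t)}^{\,-1}$ of $T$. As in Coleman's Lemma \cite{Col}, the $p$-group $T$ must fix a point of its support. So $\xi$ and $\bar\varphi$ are conjugate in $X$, and the homomorphisms $t\mapsto\bar t$ and $\bar\varphi$ are conjugate in $\FF_pX$.

By Proposition~\ref{PWeight}, $\FF_p\Omega_j^*\simeq\FF_p\Omega_j$ as $\FF_pX$-modules. Therefore the two $T$-sets in (2) have isomorphic permutation modules over $\FF_p$, and so they are isomorphic.
\end{proof}

\section{Sylow subgroups of $p$-plain groups}\label{SSylow}

To obtain Theorem~\ref{TSylow}, we show that in a $p$-plain group the data of Theorem~\ref{TPrecise} determine a Sylow $p$-subgroup.

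\begin{lemma}\label{LWreath}
Let $E=\prod_jS_j^{\Omega_j}$ be a normal subgroup of a group $D$, where the $S_j$ are non-abelian simple groups and $D$ permutes the factors indexed by each $\Omega_j$. Suppose that $\N_D(S)$ induces only inner automorphisms on $S$, for every simple factor $S$ of $E$. Then $D\simeq E\rtimes D/E$, where $D/E$ acts by permuting coordinates.
\end{lemma}

\begin{proof}
In each $D$-orbit of factors choose one factor $S$. Identify every other factor in the orbit with $S$ by conjugation with a fixed element of $D$. By hypothesis, each element of $D$ then acts on $E$ as a permutation of coordinates followed by an inner automorphism. So $D$ and the semidirect product induce the same homomorphism $D/E\to\Out(E)$. Since $\Z(E)=1$, this homomorphism determines the extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{TSylow}]
By (B2) we may assume that $\O_{p'}(G)=1$. Then $E=\E(G)=\prod_jS_j^{\Omega_j}$ with $S_j$ simple. By (B3) and Theorem~\ref{TPrecise}, $\E(H)=E^*\simeq\prod_jS_j^{\Omega_j^*}$. In particular, the components of $H$ are simple.

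We first prove that $H$ is $p$-plain. Fix $j$, put $N=S_j^{\Omega_j}$, and let $m$ be the number of non-trivial $p'$-elements of $S_j$. For a $p$-element $g\in G$, let $f(g)$ be its number of fixed points on $\Omega_j$. Let $c(g)$ be the number of $p'$-elements of weight one in $N$ which commute with $g$. Then
\[c(g)\leqslant mf(g).\]
Since $S_j$ is generated by its $p'$-elements, equality holds if and only if $g$ centralizes every factor of $N$ that it normalizes. Define $f$ and $c$ in the same way for $H$ and $N^*$. If $g\sim h$, then $f(g)=f(h)$ by Theorem~\ref{TPrecise}, and $c(g)=c(h)$ by Proposition~\ref{PWeight}(1) and Lemma~\ref{LCommute}.

Let $h_0\in H$ be a $p$-element and choose $g_0\sim h_0$. As $G$ is $p$-plain, some element of $g_0N$ centralizes all the factors of $N$ which $g_0$ normalizes. Its $p$-part $g$ also lies in $g_0N$, and $c(g)=mf(g)$. Choose $h$ with $g\sim h$. Then $c(h)=mf(h)$, so $h$ centralizes every factor of $N^*$ that it normalizes. By (B2), $hN^*$ and $h_0N^*$ are conjugate in $H/N^*$. Therefore $h_0$ induces an inner automorphism on every factor of $N^*$ that it normalizes. Thus $H$ is $p$-plain.

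Let $T$ and $P$ be as in Theorem~\ref{TPrecise}, and let $P_j$ be a Sylow $p$-subgroup of $S_j$. Since $G$ and $H$ are $p$-plain, Lemma~\ref{LWreath} applies to the preimages of $P$ in $G$ and of $T$ in $H$. So the Sylow $p$-subgroups of $G$ and $H$ are isomorphic to
\[\Bigl(\prod_jP_j^{\Omega_j}\Bigr)\rtimes P\qquad\text{and}\qquad\Bigl(\prod_jP_j^{\Omega^*_j}\Bigr)\rtimes T,\]
respectively, with $P$ and $T$ permuting coordinates. These groups are isomorphic by Theorem~\ref{TPrecise}(2).
\end{proof}

\section{Applications: \cut\ groups, rational groups and wreath products}\label{SApp}

\begin{proof}[Proof of Corollary~\ref{CCut}]
Let $S$ be a component of $G/\O_{p'}(G)$. Then $S/\Z(S)$ is a composition factor of $G$, and $\Z(S)$ is a $p$-group which is a quotient of the Schur multiplier of $S/\Z(S)$. So in case (1) the group $G$ is $p$-plain, and Theorem~\ref{TSylow} applies.

If a prime $p\geqslant5$ divides the order of the Schur multiplier of a simple group, then it also divides the order of its outer automorphism group. The outer automorphism groups of the alternating and sporadic simple groups are $2$-groups \cite{ATLAS}. Hence (2) follows from (1).

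By a theorem of Trefethen \cite{Tre}, a non-abelian composition factor of a \cut\ group is alternating, sporadic, or one of sixteen groups of Lie type. The outer automorphism groups of the latter are listed in \cite[Table~1]{BKMR}, and all are $\{2,3\}$-groups. So (3) follows from (1) as well.
\end{proof}

For $p\geqslant5$, the composition factors excluded in (1) are explicit \cite{ATLAS}. They are the groups of Lie type over a field of order $r^f$ with $r$ prime and $p\mid f$, the groups $\operatorname{PSL}(n,q)$ with $p\mid\gcd(n,q-1)$, and the groups $\operatorname{PSU}(n,q)$ with $p\mid\gcd(n,q+1)$. Theorem~\ref{TSylow} also covers many groups which do have such factors, as the last result shows.

\begin{proposition}
Let $S$ be a non-abelian simple group, $X$ any permutation group on a finite set $\Omega$, and $G=S^\Omega\rtimes X$ the wreath product. If $\ZZ G\simeq\ZZ H$, then $H$ has a normal subgroup isomorphic to $S^\Omega$ with quotient isomorphic to $X$, and $G$ and $H$ have isomorphic Sylow subgroups for every prime. If $X$ is regular on $\Omega$, then $G\simeq H$.
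\end{proposition}

\begin{proof}
Let $N=S^\Omega$. By (B3), $N^*\simeq N$. By Theorem~\ref{TRigid} with $p=2$, we have $H/N^*\simeq X$. This also settles the primes not dividing $|S|$. For the other primes $G$ is $p$-plain, and Theorem~\ref{TSylow} applies. If $X$ is regular, then $H/N^*$ acts transitively on the $|X|$ factors of $N^*$, and hence regularly. Lemma~\ref{LWreath} then gives $H\simeq G$.
\end{proof}

\end{document}
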